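\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Lie}{\mathcal L}
\newcommand{\hf}{\tfrac12}

\title{Component Lagrangians for all unitary $N$-extended higher spin
supermultiplets in 4D AdS space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a free component Lagrangian formulation of every massive unitary
supermultiplet of $osp(N|4)$, long or short, for arbitrary $N$, superspin and
$so(N)$ representation. The Lagrangian is the sum of the standard real
Lagrangians of the component fields. The supertransformations are local and
are written in closed form in terms of finite matrices, which a terminating
recursion determines. Their algebra closes on-shell on bosons and fermions. We
also prove closure on all fields for the massless multiplets, including $N=4k$
with half-integer maximal spin $k$. Together these cases cover all unitary
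positive energy supermultiplets that contain a spin $s\geq1$.
\end{abstract}

\section{Introduction}

Supersymmetric higher spin fields in anti-de Sitter space appear as massless
fields in higher spin gravity and as massive fields in string theory. In both
settings the supersymmetry is often extended. The unitary representations of
the four-dimensional AdS superalgebra $osp(N|4)$ are classified, and it is
natural to ask for a free local Lagrangian for each of them. Here we answer
this question in the on-shell component approach.

An irreducible supermultiplet is labelled by the energy $\Delta_0$, the spin
$s_0$ and the $so(N)$ representation $R$ of its lowest states. We call it
massive if $\Delta_0>s_0+1$ and massless if $\Delta_0=s_0+1$. By the
classification \cite{Min,CDI}, the only unitary multiplets with
$\Delta_0<s_0+1$ are the trivial one, the singletons, and the $N=1,2$ matter
multiplets with $\hf<\Delta_0<1$. None of these contains a spin above $\hf$,
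and we do not consider them.

Massless $N=1$ multiplets were described in components in \cite{Cur,Vas} and in
AdS superspace in \cite{KS}. In flat space there are also an unconstrained
$N=2$ superfield formulation \cite{BIZ} and a light-cone formulation for $N$
divisible by four \cite{Met19}. Buchbinder and Snegirev \cite{BS} constructed
the massless AdS multiplets of maximal spin $k$ for $N<4k$, and for $N=4k$ with
integer $k$. They computed the commutator of supertransformations on the
bosons, and named the extended massive multiplets as a further problem.

Massive $N=1$ multiplets of any superspin were constructed in flat space in
\cite{Zin07} and in AdS in \cite{BKSZ,KhZ}. Off-shell actions in flat space are
known for $N=1$ with half-integer superspin \cite{Kou} and for $N=2$ BPS
multiplets \cite{Zai}. To our knowledge, massive AdS multiplets of arbitrary
spin have not been given a Lagrangian formulation for any $N\geq2$.

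Our main result is the following. \emph{For every $N$ and every massive unitary
multiplet $(\Delta_0,s_0,R)$, the sum of the free actions of its components is
invariant under the local supertransformations (\ref{ST}). On all fields these
close on-shell, up to gauge transformations, into $osp(N|4)$.} If $R$ is not a
real representation, the multiplet is taken together with its conjugate, as
reality of the fields requires. We prove the same statement for the massless
multiplets, which completes the result of \cite{BS}.

We follow \cite{BKSZ} in assembling a multiplet from boson--fermion pairs,
called superblocks. We first construct a superblock for fields with undotted
indices only, as in the chiral description of massive particles \cite{OS}.
There it is a first order operator, a spinor analogue of the weight-shifting
operators of \cite{CH}. Two further steps make arbitrary $N$ tractable. The
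identity (\ref{key}) transfers this operator to the real Lagrangians. The
normalization (\ref{nu}) then shows that the matrix elements of the
supercharges in a unitary representation solve the invariance and closure
conditions at the same time.

Section 2 describes the massive fields and their modes. Section 3 constructs
the superblocks. Section 4 treats the $N$-extended multiplets, first massive
and then massless. Our conventions are collected in the appendix.

\section{Free massive higher spin fields}

A field of type $(m,n)$ is a polynomial of degree $m$ in an auxiliary spinor
$y$ and of degree $n$ in $\bar y$. Throughout this section the lowest energy
and spin obey $\Delta>s+1$. The Klein--Gordon operator is
\begin{equation}
K=C-\Delta(\Delta-3)-s(s+1),
\end{equation}
where $C$ is the Casimir operator (\ref{Cas}).

\subsection{Lagrangians and chiral field strengths}

Let $\phi_h$, $h=-s,\dots,s$, denote a field of type $(s+h,s-h)$. It is called
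transverse if $\nabla(\partial,\bar\partial)\phi_h=0$. On fields of type
$(m,n)$ put
$$
L=\frac1m\nabla(\partial,\bar y),\qquad
\bar L=\frac1n\nabla(y,\bar\partial).
$$
These operators are mutually transposed in the pairing (\ref{pair}). For $w=y$
or $w=\partial$, equation (\ref{curv}) gives
$$
\nabla(w,\bar\partial)\nabla(\partial,\bar y)
-\nabla(w,\bar y)\nabla(\partial,\bar\partial)
=(n+1)\,w^\alpha\partial^\beta(\epsilon_{\alpha\beta}\Box-M_{\alpha\beta}).
$$
The right-hand side vanishes for $w=\partial$ and equals $m(n+1)(\Box+m+2)$ for
$w=y$. Hence $L$ and $\bar L$ preserve transversality, and on transverse fields
\begin{equation}\label{LL}
\bar LL\,\phi_h=(K+\mu_h^2)\phi_h,\qquad
L\bar L\,\phi_{h-1}=(K+\mu_h^2)\phi_{h-1},
\end{equation}
where
$$
\mu_h=\mu_{1-h}=\sqrt{(\Delta-1-h)(\Delta-2+h)}>0,\qquad -s<h\leq s.
$$

We use the gauge invariant Lagrangians of \cite{Zin01} for bosons and of
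\cite{Met06} for fermions, with the Majorana condition imposed (see
\cite{BKSZ} for their multispinor form). A configuration $\phi$ consists of top
components and of components of lower total degree, namely traces and
Stueckelberg fields. The top component is $\phi_0$ for a boson and the
conjugate pair $\phi_{\pm1/2}$ for a fermion. We write the action as
$\hf\mathcal B(\phi,\phi)$ for a boson and $\frac i2\mathcal B(\phi,\phi)$ for
a fermion. On commuting arguments the real bilinear form $\mathcal B$ is
symmetric in the first case and antisymmetric in the second.

Only two standard properties of these Lagrangians are needed.

(i) If $\phi'$ has only top components and they are transverse, its
Euler--Lagrange expression reduces to the Klein--Gordon or Dirac operator. With
$\kappa_s=(-1)^{\lfloor s\rfloor}$ and $\mu=\mu_{1/2}=\Delta-\frac32$, this
means that for every $\phi$
\begin{align*}
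\mathcal B(\phi,\phi')&=\kappa_s\langle\phi_0,K\phi_0'\rangle
&&\text{(boson)},\\
\mathcal B(\phi,\phi')&=\kappa_s\mu\bigl[
\langle\phi_{1/2},\bar L\phi'_{-1/2}-\mu\phi'_{1/2}\rangle
+\langle\phi_{-1/2},L\phi'_{1/2}-\mu\phi'_{-1/2}\rangle\bigr]
&&\text{(fermion)}.
\end{align*}
Here we have rescaled the fields by constants. The factor $\kappa_s$ is the
physical sign of the kinetic term, since the pairing is negative on spacelike
vectors. One sign common to all fermions is a choice of time orientation.

(ii) Every solution is gauge equivalent to a configuration of this kind.

Now let $\Phi$ be an arbitrary complex field of type $(2s,0)$, which we call
chiral. It generates a chain of transverse fields
\begin{equation}\label{chain}
\phi_s=\Phi,\qquad \phi_{h-1}=\mu_h^{-1}L\phi_h .
\end{equation}
Such chains are familiar from the unfolded equations \cite{KhZ} and from the
AdS spin projectors \cite{KP}. Let $V\Phi$ be the configuration whose top
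components are taken from (\ref{chain}) and whose other components vanish. Put
$\mathcal R\Phi=\phi_{-s}$. In the opposite direction, define the chiral field
strength of a configuration by
$$
U\phi=\frac{\bar L^{\,s-h_0}\phi_{h_0}}{\mu_{h_0+1}\cdots\mu_s},\qquad
h_0=s-\lfloor s\rfloor .
$$
For a fermion and $\phi'=V\Phi$, the second term in (i) vanishes and
$\bar L\phi'_{-1/2}-\mu\phi'_{1/2}=K\phi'_{1/2}/\mu$. Transposing the operators
$L$, we obtain for both statistics the off-shell identity
\begin{equation}\label{key}
\mathcal B(\phi,V\Phi)=\kappa_s\langle U\phi,K\Phi\rangle .
\end{equation}

By (\ref{key}), $U$ maps solutions to solutions of $K\Phi=0$, and $V$ maps them
back. The operator $U$ is also gauge invariant. Indeed, for a pure gauge $\phi$
with compactly supported parameter, $U\phi$ is a compactly supported solution
of a wave equation and so vanishes. From (\ref{LL}) and (ii), on solutions,
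\begin{equation}\label{UV}
UV\Phi=\Phi,\qquad VU\phi=\phi+\text{pure gauge}.
\end{equation}
When $K\Phi=0$, a chain is determined by any one of its members, and its
complex conjugate is again a chain. Therefore $\mathcal R$ is invertible on
solutions, and
\begin{equation}\label{real}
V\Phi\ \text{is real}\quad\Longleftrightarrow\quad\mathcal R\Phi=\bar\Phi .
\end{equation}

\subsection{Modes}\label{modes}

Fix a point $o$. To a spinor $b$ assign the dotted spinor $\hat b$ with
components $\hat b^{\dot\alpha}=ib_\alpha$, so that $(\hat a\hat b)=-(ab)$. Let
$\zeta_\pm(b)$ be the Killing spinor with $(\zeta,\bar\zeta)=(b,\mp\hat b)$ at
$o$. These span the space $\mathcal S$ of complex Killing spinors. Conjugation
acts by
\begin{equation}\label{conj}
\zeta_-(b)^*=\zeta_+(c),\qquad c^\alpha=-i\epsilon_{\alpha\beta}(b^\beta)^* .
\end{equation}
The energy $H$ and the rotations $\mathcal J(b,c)=\mathcal J(c,b)$ are defined
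in terms of the Lie derivative (\ref{Lie}) by
$$
\Lie(\zeta_-(b),\zeta_+(c))=2(bc)H-\mathcal J(b,c).
$$
The spinors $\zeta_\pm$ have energy $\pm\hf$, and $\Lie(\zeta_\pm,\zeta_\pm)$
are the raising and lowering generators.

Write $\bar y=\hat z$, and let $M^z$ be $M$ with $y$ replaced by $z$. At $o$ we
have $\mathcal J=M+M^z$ and
\begin{align*}
2(bc)H&=\nabla(c,\hat b)-\nabla(b,\hat c),\\
\Lie(\zeta_-(b),\zeta_-(c))&=\nabla(c,\hat b)+\nabla(b,\hat c)-(M-M^z)(b,c).
\end{align*}
So a field of energy $\Delta$ annihilated by the lowering generators is
determined by its value at $o$, and obeys there
\begin{equation}\label{jet}
\nabla(c,\hat b)\phi=\bigl[\Delta(bc)+\hf(M-M^z)(b,c)\bigr]\phi .
\end{equation}

Let $D(\Delta,s)$ be the unitary $sp(4)$ module whose lowest vectors are the
polynomials $f(y)$ of degree $2s$. For $\Delta>s+1$ it is an irreducible
generalized Verma module. We need three facts about it. In them, fields may be
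treated as formal power series at $o$.

\medskip\noindent
{\bf (a) Existence of modes.} \emph{Equivariant maps from $D(\Delta,s)$, or from
$\mathcal S\otimes D(\Delta,s)$, to fields of a given type correspond
one-to-one to rotation covariant assignments of values at $o$ to the vectors
$f$, or $\zeta\otimes f$.}

Both modules are induced from the subalgebra spanned by $H$, $\mathcal J$ and
the lowering generators. This subalgebra and the Lorentz algebra at $o$ span
$sp(4,\mathbb C)$ and intersect in the rotations. By the
Poincar\'e--Birkhoff--Witt theorem, both modules, viewed as Lorentz modules,
are induced from the rotations. An equivariant map to fields is the same as a
Lorentz covariant map to their values at $o$. Frobenius reciprocity now gives
(a).

In particular there is a unique equivariant map $\xi\mapsto\Phi_\xi$ from
$D(\Delta,s)$ to chiral fields with $\Phi_f(o)=f$. It is injective, and
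$K\Phi_\xi=0$. We call the fields $\Phi_\xi$ modes.

\medskip\noindent
{\bf (b) Completeness of modes.} \emph{A linear differential expression that
vanishes at $o$ on all modes vanishes at $o$ on all solutions of $K\Phi=0$.}

On solutions, all derivatives of $\Phi$ reduce to symmetrized traceless ones.
Their irreducible parts are $\nabla(y,\bar y)^pL^l\Phi$ with $p\geq0$ and
$0\leq l\leq2s$. These have pairwise different types $(2s-l+p,\,l+p)$. The
linear relations among them that hold on all modes form a Lorentz invariant
space. If this space is nonzero, one of the tensors vanishes at $o$ on all
modes, and then identically by equivariance.

For $p=0$ this contradicts (\ref{LL}). For $p>0$ the symbol of
$\nabla(y,\bar y)^p$ at any nonzero complex covector is multiplication by a
nonzero polynomial, hence injective. The equation $\nabla(y,\bar y)^p\phi=0$ is
therefore of finite type and has a finite-dimensional space of formal solutions
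\cite{Spe}. But the fields $L^l\Phi_\xi$ span an infinite-dimensional space.
This proves (b). Since AdS is homogeneous, a covariant differential identity
valid on modes is thus valid on all solutions at all points.

\medskip\noindent
{\bf (c) The end of the chain.} \emph{On lowest modes
$(\mathcal R\Phi_f)(o)=f(z)$.}

By (\ref{jet}) and (\ref{Mid}), each step of the chain obeys
$L\phi_h=(\Delta-1-h)(z\partial)\phi_h/(s+h)$ at $o$. It remains to note that
$\prod_h(\Delta-1-h)=\prod_h\mu_h$, where the products run over $-s<h\leq s$.

\section{Massive superblocks}

A superblock connects two massive fields with
$$
(\Delta',s')=\Bigl(\Delta+\frac\eta2,\ s+\frac\sigma2\Bigr),\qquad
\eta,\sigma=\pm1 .
$$
Primes refer to the second field. To treat the four cases together we put
\begin{equation}\label{dr}
d=\begin{cases}\Delta,&\eta=+1,\\3-\Delta,&\eta=-1,\end{cases}\qquad
(r,w)=\begin{cases}(s,\ y),&\sigma=+1,\\(-s-1,\ \partial),&\sigma=-1.\end{cases}
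\end{equation}
The Casimir eigenvalue of the first field is $d(d-3)+r(r+1)$. That of the
second is obtained by adding $d+r-\hf$.

\subsection{Chiral fields}

{\bf Supertransformation.} For a Killing spinor $\zeta$ define, on chiral
fields,
\begin{equation}\label{t}
u_\sigma=(\zeta w),\qquad v_\sigma=\nabla(w,\bar\zeta),\qquad
t(\zeta)=v_\sigma-(d+r)u_\sigma .
\end{equation}
Dropping the index $\sigma$, we have
\begin{equation}\label{Cuv}
[C,u]=(2r+\tfrac52)u-v,\qquad [C,v]=-\hf v+u\,\bigl(2r(r+2)-C\bigr).
\end{equation}
The first relation follows from $\Box\zeta=\zeta$ and the Leibniz rule, which
give $[\Box,u]=u-v$. For the second, write
$v\Phi=\bar\zeta^{\dot\beta}\Psi_{\dot\beta}$ with
$\Psi_{\dot\beta}=w^\beta\nabla_{\beta\dot\beta}\Phi$. The map
$\Phi\mapsto\Psi$ commutes with $C$, so the same rule gives
$$
[C,v]=-\hf v+\zeta^\alpha w^\beta\epsilon^{\dot\alpha\dot\beta}
\nabla_{\alpha\dot\alpha}\nabla_{\beta\dot\beta}=-\hf v+u\,(2r-\Box),
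$$
and $\Box=C-2r(r+1)$ on $\Phi$. Substituting (\ref{Cuv}) into (\ref{t}) we find
\begin{equation}\label{Kt}
K't=(t-u)K .
\end{equation}
Thus $t$ maps solutions to solutions.

Let $t_{\rm rev}$ be the operator (\ref{t}) leading from $(\Delta',s')$ back to
$(\Delta,s)$. Its parameters are $\frac52-d$ and $-r-\frac32$, so
$t_{\rm rev}=v_{-\sigma}+(d+r-1)u_{-\sigma}$. The transposition rules of the
appendix give $u_\sigma^T=\sigma u_{-\sigma}$ and
$v_\sigma^T=-\sigma(v_{-\sigma}-2u_{-\sigma})$. Hence
$(t-u)^T=-\sigma t_{\rm rev}$, and off-shell
\begin{equation}\label{adj}
\langle K't\Phi,\Phi'\rangle=-\sigma\langle K\Phi,t_{\rm rev}\Phi'\rangle .
\end{equation}

\medskip\noindent
{\bf Uniqueness.} \emph{Every equivariant map from
$\mathcal S\otimes D(\Delta,s)$ to chiral solutions of $K'\Phi'=0$ is a
multiple of $t$.}

The space $\mathcal S$ consists of two doublets. By (a), the equivariant maps
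to chiral fields of spin $s'$ form a two-dimensional space if $s'=s\pm\hf$, and
vanish for any other $s'$. By (b), $u$ and $v$ are a basis of this space. On
modes $K't=0$, whereas $K'u\neq0$ by (\ref{Cuv}). This proves the claim.

\medskip\noindent
{\bf Action on lowest modes.} For $\zeta=\zeta_\pm(b)$, equation (\ref{jet})
gives $v\Phi_f=\mp(\Delta+r)(bw)f$ at $o$. Therefore
\begin{equation}\label{val}
t(\zeta_\eta(b))\Phi_f\big|_o=
\begin{cases}-2(\Delta+r)\,(bw)f,&\eta=+1,\\
(2\Delta-3)\,(bw)f,&\eta=-1.\end{cases}
\end{equation}
Both coefficients are nonzero because both fields are massive.

In each case the resulting field is a lowest mode. Indeed, $t(\zeta_-)\Phi_f$
is always annihilated by the lowering generators. For $\eta=+1$ it vanishes at
$o$, hence identically, and then $t(\zeta_+)\Phi_f$ is annihilated by them too.

\subsection{Real fields}

{\bf Reality.} Let $\bar t$ be obtained from $t$ by exchanging dotted and
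undotted spinors. By uniqueness and (b), $\bar t\,\mathcal R$ is a multiple of
$\mathcal R't$ on solutions. We find the multiple by evaluating both on
$\zeta_\eta(b)\otimes f$ at $o$. Let $w_z$ be $w$ with $y$ replaced by $z$.
From (c) and (\ref{jet}),
$$
\bar u\,\mathcal R\Phi_f=\eta\sigma\,(bw_z)f(z),\qquad
\bar v\,\mathcal R\Phi_f=-\sigma(\Delta+r)(bw_z)f(z).
$$
These are $\eta\sigma$ times the values of $u\Phi_f$ and $v\Phi_f$, with $y$
replaced by $z$. Applying (c) to the lowest mode (\ref{val}), we get
$\mathcal R't=\eta\sigma\,\bar t\,\mathcal R$. For real $\zeta$ the operator
\begin{equation}\label{tau}
\tau=\theta t,\qquad
\theta=\begin{cases}1,&\eta\sigma=+1,\\ i,&\eta\sigma=-1,\end{cases}
\end{equation}
therefore preserves the reality condition (\ref{real}).

We define the superblock on arbitrary real configurations by
\begin{equation}\label{block}
\mathcal T(\zeta)\phi=\hf\,V'\tau(\zeta)U\phi+\text{c.c.}
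\end{equation}
This is a local gauge invariant operator. On solutions its two terms are equal,
so that $\mathcal T=V'\tau U$.

\medskip\noindent
{\bf Invariance.} Let the first field be a boson $\phi$ and the second a fermion
$\psi$, both taken commuting for the moment. The form $\mathcal B'$ and the
pairing of fermions are antisymmetric, and $\sigma\kappa_{s'}=\kappa_s$.
Equations (\ref{key}) and (\ref{adj}) give
$$
\mathcal B'(V'tU\phi,\psi)=\kappa_{s'}\langle K'tU\phi,U'\psi\rangle
=-\kappa_s\langle KU\phi,t_{\rm rev}U'\psi\rangle
=-\mathcal B(\phi,Vt_{\rm rev}U'\psi).
$$
The factor $\theta$ is the same in both directions. Multiplying by it and
taking the real part, we obtain off-shell
\begin{equation}\label{inv}
\mathcal B'(\mathcal T\phi,\psi)+\mathcal B(\phi,\mathcal T_{\rm rev}\psi)=0 .
\end{equation}
Now let $\psi$ be anticommuting and let $\varepsilon$ be a real anticommuting
constant. Under $\delta\psi=\varepsilon\mathcal T\phi$,
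$\delta\phi=i\varepsilon\mathcal T_{\rm rev}\psi$ the sum of the two actions
changes by $i\varepsilon$ times the left-hand side of (\ref{inv}). It is
therefore invariant.

\section{$N$-extended supermultiplets}

The supercharges $Q_I(\zeta)$, $I=1,\dots,N$, are linear in
$\zeta\in\mathcal S$. In a unitary representation they obey
$Q_I(\zeta)^\dagger=Q_I(\zeta^*)$ and
\begin{equation}\label{osp}
\{Q_I(\zeta),Q_J(\zeta')\}
=-i\bigl[\delta_{IJ}\Lie(\zeta,\zeta')+\omega(\zeta,\zeta')T_{IJ}\bigr].
\end{equation}
Here $T_{IJ}$ generate $so(N)$, with
$[T_{IJ},Q_K]=\delta_{JK}Q_I-\delta_{IK}Q_J$, and $\omega$ is defined in the
appendix. Put $Q_I(\zeta_+(c))=c^\alpha Q_{I\alpha}$ and
$S_I^\alpha=Q_{I\alpha}^\dagger$. Then
\begin{equation}\label{SQ}
\{Q_{I\alpha},Q_{J\beta}\}=2\delta_{IJ}P_{\alpha\beta},\qquad
\{S_I^\alpha,Q_{J\beta}\}=2\delta^\alpha_\beta(\delta_{IJ}H+T_{IJ})
-\delta_{IJ}\mathcal J^\alpha{}_\beta ,
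\end{equation}
where $P_{\alpha\beta}$ are the raising generators. On lowest vectors of spin
$s$ one has
$\mathcal J^\alpha{}_\beta=2y^\alpha\partial_\beta-2s\delta^\alpha_\beta$. All
structure constants in this basis are real.

\subsection{$\Delta_0>s_0+1$}

{\bf Field content.} Real fields of given mass and spin carry a real
representation of $so(N)$. So if $R$ is not real, we replace it by
$R\oplus\bar R$. Let $\mathcal H$ be the resulting unitary module, with all
null states removed.

Let $\Pi$ be the orthogonal projector onto the $sp(4)$ lowest vectors of
$\mathcal H$, and let $\hat Q=\Pi Q$ act on these vectors. Since $[P,Q]=0$ and
$\Pi P=0$, the $2N$ operators $\hat Q_{I\alpha}$ anticommute and generate all
lowest vectors from those of energy $\Delta_0$. Thus
\begin{equation}
\mathcal H=\bigoplus_A D(\Delta_A,s_A)\otimes E_A ,
\end{equation}
where the sum over distinct pairs $A=(\Delta_A,s_A)$ is finite and the $E_A$
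are finite-dimensional $so(N)$ modules. Each $\hat Q$ raises the energy by
$\hf$ and the spin by at most $\hf$. Hence $\Delta_A>s_A+1$ for all $A$, and
Sections 2 and 3 apply to every component.

We write $A\to B$ if $\Delta_B=\Delta_A+\hf$ and $s_B=s_A+\frac\sigma2$. We
normalize polynomials by $(y^\alpha)^\dagger=\partial_\alpha$, and put
$u_+(c)=(cy)$, $u_-(c)=(c\partial)$. By rotation covariance, on lowest vectors
\begin{equation}\label{q}
\Pi Q_I(\zeta_+(c))=\sum_{A\to B}u_\sigma(c)\otimes q^I_{BA},\qquad
q^I_{BA}:E_A\to E_B .
\end{equation}
As $R$ and the structure constants are real, the $E_A$ have orthonormal bases
in which $q^I_{BA}$ and $T_{IJ}$ are real matrices. For $b$ and $c$ related by
(\ref{conj}) one has $u_\sigma(c)^\dagger=i\sigma u_{-\sigma}(b)$. So on lowest
vectors
\begin{equation}\label{qT}
Q_I(\zeta_-(b))=\sum_{A\to B}i\sigma\,u_{-\sigma}(b)\otimes(q^I_{BA})^T .
\end{equation}

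\medskip\noindent
{\bf Lagrangian and supertransformations.} For each $A$ we take a column
$\phi_A$ of $\dim E_A$ real fields with labels $(\Delta_A,s_A)$. The action is
\begin{equation}\label{action}
S=\frac12\sum_{\rm bosons}\mathcal B_A(\phi_A,\phi_A)
+\frac i2\sum_{\rm fermions}\mathcal B_A(\phi_A,\phi_A),
\end{equation}
with a sum over each column understood. For $A\to B$ define
\begin{equation}\label{g}
g^I_{BA}=\frac{q^I_{BA}}{2\sqrt{(\Delta_A-1)(\Delta_A+r)}},\qquad
g^I_{AB}=(g^I_{BA})^T,
\end{equation}
where $r=s_A$ or $r=-s_A-1$ as in (\ref{dr}). For all other pairs $g=0$. Let
$\mathcal T_{BA}$ be the superblock (\ref{block}) leading from $A$ to $B$. The
supertransformations are
\begin{equation}\label{ST}
(\mathbf T_I(\zeta)\phi)_B=\sum_Ag^I_{BA}\,\mathcal T_{BA}(\zeta)\phi_A,\qquad
\delta\phi_B=\begin{cases}
i\varepsilon\,(\mathbf T_I\phi)_B,&B\text{ a boson},\\
\varepsilon\,(\mathbf T_I\phi)_B,&B\text{ a fermion}.\end{cases}
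\end{equation}
Since $g_{AB}=g_{BA}^T$, the variation of (\ref{action}) is a linear
combination of the expressions (\ref{inv}). Hence the action is invariant.

\medskip\noindent
{\bf Closure.} Let $\mathbf t_I(\zeta)$ be the operator on chiral fields with
blocks $g^I_{BA}\tau_{BA}(\zeta)$, and put $p=e^{i\pi/4}$. We map $\mathcal H$
to modes, $\xi\mapsto\Phi_\xi$, multiplying the map of Section \ref{modes} in
the summand $A$ by
\begin{equation}\label{nu}
\nu_A=(-\bar p)^{2(\Delta_A-\Delta_0)}\;i^{\,\Delta_A-s_A-\Delta_0+s_0}
\left[\frac{4^{\Delta_A}\,\Gamma(\Delta_A+s_A)\,\Gamma(\Delta_A-s_A-1)}
{\Gamma(2\Delta_A-2)}\right]^{1/2}.
\end{equation}
The exponents of both phases are integers. For $A\to B$,
\begin{equation}\label{ratio}
\frac{\nu_B}{\nu_A}=-\bar p\,\theta\sqrt{\frac{\Delta_A+r}{\Delta_A-1}},\qquad
\theta^2=\sigma .
\end{equation}
We claim that for all $\xi\in\mathcal H$
\begin{equation}\label{rep}
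\mathbf t_I(\zeta)\Phi_\xi=p\,\Phi_{Q_I(\zeta)\xi}.
\end{equation}

Both sides are $sp(4)$ equivariant in $\zeta\otimes\xi$. Let $f$ be a lowest
vector of energy $\Delta$. Then $Q(\zeta_-)f$ is a lowest vector of energy
$\Delta-\hf$. The lowering generators map $Q(\zeta_+)f$ to vectors of this
form. So $Q(\zeta_+)f$ is a lowest vector of energy $\Delta+\hf$ plus first
descendants of lowest vectors of energy $\Delta-\hf$. The right-hand side of
(\ref{rep}) therefore connects only summands whose lowest energies differ by
$\hf$.

By the uniqueness statement of Section 3, each of its blocks is $t$ times a
constant matrix. It is then enough to compare the two sides on the vectors used
in (\ref{val}). For $A\to B$, equations (\ref{q}) and (\ref{qT}) reduce
(\ref{rep}) to
$$
-2(\Delta_A+r)\,\theta\,\nu_A\,g^I_{BA}=p\,\nu_B\,q^I_{BA},\qquad
2(\Delta_A-1)\,\theta\,\nu_B\,g^I_{AB}=i\sigma p\,\nu_A\,(q^I_{BA})^T .
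$$
Both follow from (\ref{g}), (\ref{ratio}) and $ip=-\bar p$. This proves
(\ref{rep}).

Applying (\ref{rep}) twice and using (\ref{osp}) with $p^2=i$, we find
$\{\mathbf t_I(\zeta),\mathbf t_J(\zeta')\}=\delta_{IJ}\Lie+\omega T_{IJ}$ on
modes. By (b) this holds on all chiral solutions. On real solutions
$\mathbf T_I=V\mathbf t_IU$, so (\ref{UV}) gives
\begin{equation}\label{closure}
\{\mathbf T_I(\zeta),\mathbf T_J(\zeta')\}\phi
=\bigl[\delta_{IJ}\Lie(\zeta,\zeta')+\omega(\zeta,\zeta')T_{IJ}\bigr]\phi
+\text{pure gauge}.
\end{equation}
The commutator $[\delta,\delta']$ is $i\varepsilon'\varepsilon$ times this
expression. Thus the algebra $osp(N|4)$ closes on all bosons and fermions, and
the main result is proved. Shortening conditions need no separate treatment,
because they affect only the spaces $E_A$ and the matrices $q$.

\medskip\noindent
{\bf The coefficients.} The matrices $q$ can be computed in finitely many
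steps. Let $P_a$, $a=1,2,3$, be a basis of the raising generators, and put
$G_{ab}=[P_a^\dagger,P_b]$, which is linear in $H$ and $\mathcal J$. On lowest
vectors $G$ is the Gram matrix of the first descendants, so it is invertible
for $\Delta>s+1$.

For a lowest vector $f$ write $Qf=\hat Qf+P_af_a$ with $f_a$ lowest. Applying
$P_b^\dagger$ gives $f_a=(G^{-1})_{ab}[P_b^\dagger,Q]f$. Applying $\Pi S$ then
gives, on lowest vectors,
\begin{equation}\label{rec}
S_I^\alpha\hat Q_{J\beta}=\{S_I^\alpha,Q_{J\beta}\}-\hat Q_{J\beta}S_I^\alpha
-\Pi\,[S_I^\alpha,P_a]\,(G^{-1})_{ab}\,[P_b^\dagger,Q_{J\beta}] .
\end{equation}
This is a relation of the type used in step algebras \cite{Mic}. Here $[S,P]$
is linear in $Q$ and $[P^\dagger,Q]$ is linear in $S$. So (\ref{rec}) expresses
the action of $S$ on monomials of degree $n+1$ in $\hat Q$ through its action
in degree $n$. It starts from $S=0$ in degree zero and ends in degree $2N$. It
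yields all scalar products of monomials. Discarding null vectors and
orthonormalizing the rest gives the $E_A$ and the $q^I_{BA}$.

For example, the first step gives, for every $N$ and $R$ and with
$A=(\Delta_0,s_0)$,
$$
(q^I_{BA})^Tq^J_{BA}=\frac{2}{2s_0+1}
\bigl[(\Delta_0+r)\delta_{IJ}+T_{IJ}\bigr].
$$

As a check of signs, take $N=1$ and $s_0=0$. The two steps have $q^2=2\Delta_0$
and $q^2=2\Delta_0-1$, so $g^2=1/(2\Delta_0-2)$ for both. On the spinor field
\begin{align*}
\mathbf t(\zeta)^2&=g^2(v_+-\Delta_0u_+)\bigl(v_-+(\Delta_0-1)u_-\bigr)\\
&\quad-g^2\bigl(v_++(\Delta_0-2)u_+\bigr)\bigl(v_--(\Delta_0-1)u_-\bigr)\\
&=v_+u_--u_+v_--u_+u_-=\hf\Lie(\zeta,\zeta),
\end{align*}
in agreement with (\ref{closure}).

\subsection{$\Delta_0=s_0+1$}

The massless multiplets consist of the helicities $h=k-\frac l2$,
$l=0,\dots,N$, in the representations $\Lambda^l\mathbb R^N$, together with
their conjugates, where $N\leq4k$. As in \cite{BS}, for each basis element of
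$\Lambda^l\mathbb R^N$ we take one real massless field of spin $|h|$, or a
complex conformally coupled scalar if $h=0$. The action is the sum of the free
actions.

Let $W_h$ be the generalized Weyl tensor of type $(2h,0)$ for $h\geq0$ and of
type $(0,2|h|)$ for $h<0$. For $|h|\leq\hf$ it is the field itself. On-shell
$\nabla W_h$ is totally symmetric, and a solution with $W_h=0$ is locally pure
gauge.

We use the following $N=1$ results. For each pair $(h,h+\hf)$ there are local
real operators $\mathcal Z_\pm(\zeta)$, which change $h$ by $\pm\hf$, obey
(\ref{inv}) and close into the $N=1$ algebra \cite{BKSZ,BS}. On the Weyl
tensors of solutions they act \cite{KhZ} as constant multiples of
$$
Z_+=v_+-(2h+1)u_+\quad(h\geq0),\qquad Z_-=\frac{u_-}{2h}\quad(h>0).
$$
In the remaining cases $Z_\pm$ on $W_h$ is the conjugate of $Z_\mp$ on
$W_{-h}$. The $N=1$ algebra fixes the product of the two multiples to be one.
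Rescaling the $W_h$ successively, we make each multiple equal to one.

The $Z_\pm$ are the helicity raising and lowering operators of twistor theory
\cite{PR}. For $h\geq0$, equation (\ref{Kill}) and the symmetry of $\nabla W_h$
give
\begin{align*}
Z_+(\zeta)Z_-(\zeta')&=\nabla(\zeta',\bar\zeta)+(\bar\zeta\bar\zeta')
-(\zeta y)(\zeta'\partial),\\
Z_-(\zeta')Z_+(\zeta)&=\nabla(\zeta',\bar\zeta)-(\zeta\zeta')
-(\zeta y)(\zeta'\partial),\\
Z_+(\zeta)Z_+(\zeta')&=y^\alpha y^\beta\bar\zeta^{\dot\alpha}
\bar\zeta'^{\dot\beta}\nabla_{\alpha\dot\alpha}\nabla_{\beta\dot\beta}
+(2h+1)(2h+2)(\zeta y)(\zeta'y)\\
&\quad-(2h+2)\bigl[(\zeta'y)\nabla(y,\bar\zeta)
+(\zeta y)\nabla(y,\bar\zeta')\bigr].
\end{align*}
The last expression is symmetric in $\zeta,\zeta'$. The product
$Z_-(\zeta)Z_-(\zeta')$ is clearly symmetric for $h\geq1$. For $h=\hf$ it
equals
$$
\zeta^\alpha\bar y^{\dot\alpha}(\zeta'\partial)\nabla_{\alpha\dot\alpha}
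-(\bar\zeta'\bar y)(\zeta\partial)-(\bar\zeta\bar y)(\zeta'\partial),
$$
which is symmetric on-shell. Conjugation covers the other values of $h$. Hence,
for all $h$,
\begin{equation}\label{Heis}
\begin{gathered}
{}[Z_\pm(\zeta),Z_\pm(\zeta')]=0,\qquad
[Z_+(\zeta),Z_-(\zeta')]=\omega(\zeta,\zeta'),\\
Z_+(\zeta)Z_-(\zeta')+Z_+(\zeta')Z_-(\zeta)=\Lie(\zeta,\zeta').
\end{gathered}
\end{equation}

Let $e_I$ be exterior multiplication on $\Lambda\mathbb R^N$ and let
$\iota_I=e_I^T$, so that $\{\iota_I,e_J\}=\delta_{IJ}$. As in the oscillator
realizations of \cite{KV}, we put
\begin{equation}\label{STm}
\mathbf T_I(\zeta)=\iota_I\,\mathcal Z_+(\zeta)+e_I\,\mathcal Z_-(\zeta).
\end{equation}
The action is invariant by (\ref{inv}). By (\ref{Heis}), on the Weyl tensors
$$
\{\mathbf T_I(\zeta),\mathbf T_J(\zeta')\}=\delta_{IJ}\Lie(\zeta,\zeta')
+\omega(\zeta,\zeta')(e_I\iota_J-e_J\iota_I).
$$
The difference of the two sides, applied to a solution, has vanishing Weyl
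tensors and is locally pure gauge. So (\ref{closure}) holds on bosons and
fermions, for integer and half-integer $k$.

\subsection{$\Delta_0=1$, $N=4k$}

For $N=4k$ the set of helicities is symmetric under $h\to-h$, and the field
content above is doubled. The orthogonal operator
$\gamma=\prod_I(\iota_I-e_I)$ commutes with $so(N)$ and obeys
$$
\gamma\iota_I=e_I\gamma,\qquad \gamma e_I=\iota_I\gamma,\qquad
\gamma^2=(-1)^{2k}.
$$
Choose the same $N=1$ blocks for negative and positive $h$. Then $\gamma$,
combined with conjugation of the scalars, commutes with (\ref{STm}).

For integer $k$ this map is an involution. Its fixed points form the undoubled
multiplet of \cite{BS}, which therefore also satisfies (\ref{closure}) on all
fields.

For half-integer $k$ the map squares to $-1$, and the doubling cannot be
removed. Indeed, the lowest states of an undoubled multiplet would be scalars
in the self-dual or anti-self-dual part of $\Lambda^{N/2}\mathbb C^N$. For
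$N\equiv2\pmod4$ this representation is not self-conjugate, whereas the states
of given energy and spin of real fields form a self-conjugate one. Thus
(\ref{STm}) is the minimal realization of the case left open in \cite{BS}. For
$k=\hf$ this is the familiar doubling of the hypermultiplet.

\section{Summary and Prospects}

We have obtained a free component Lagrangian formulation of every unitary
$osp(N|4)$ multiplet with $\Delta_0\geq s_0+1$. For the massive multiplets,
long or short, the action is (\ref{action}) and the supertransformations are
(\ref{ST}), with coefficients (\ref{g}) determined by (\ref{rec}). For the
massless multiplets the supertransformations are (\ref{STm}). In all cases the
algebra closes on-shell on both bosons and fermions.

The number of derivatives in the massive superblock (\ref{block}) grows
linearly with the spin, and $U$ and $V$ are singular in the massless limit. It
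would be useful to rewrite (\ref{ST}) in terms of the frame-like superblocks of
\cite{BKSZ}, which are better suited to that limit. Partially massless
multiplets, where some $\mu_h$ vanish, and infinite spin multiplets are not
covered by our argument. Auxiliary fields for off-shell closure are also not
addressed here.

\appendix
\section{Notations and conventions}

The AdS radius is one. Auxiliary spinors and Killing spinors are commuting. We
put $\epsilon_{12}=\epsilon^{12}=1$, $b_\alpha=\epsilon_{\alpha\beta}b^\beta$,
$(ab)=a^\alpha b_\alpha$ and $\partial_\alpha=\partial/\partial y^\alpha$, and
likewise for dotted indices. Complex conjugation exchanges $y$ and $\bar y$ and
reverses the order of anticommuting factors. Further,
$$
\nabla(a,\bar b)=a^\alpha\bar b^{\dot\alpha}\nabla_{\alpha\dot\alpha},\qquad
M_{\alpha\beta}=y_\alpha\partial_\beta+y_\beta\partial_\alpha,\qquad
M(a,b)=a^\alpha b^\beta M_{\alpha\beta}.
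$$
The arguments always stand to the left of $\nabla$ and $M$. On fields of type
$(m,n)$,
\begin{equation}\label{Mid}
M(b,y)=m\,(by),\qquad M(b,\partial)=-(m+2)(b\partial).
\end{equation}
The covariant derivative and the d'Alembertian are normalized by
\begin{equation}\label{curv}
\begin{gathered}
{}[\nabla_{\alpha\dot\alpha},\nabla_{\beta\dot\beta}]
=\epsilon_{\dot\alpha\dot\beta}M_{\alpha\beta}
+\epsilon_{\alpha\beta}\bar M_{\dot\alpha\dot\beta},\\
\epsilon^{\dot\alpha\dot\beta}\nabla_{\alpha\dot\alpha}\nabla_{\beta\dot\beta}
=-\epsilon_{\alpha\beta}\Box+M_{\alpha\beta}.
\end{gathered}
\end{equation}
The quadratic Casimir operator of $sp(4)$ is
\begin{equation}\label{Cas}
C=\Box+\hf m(m+2)+\hf n(n+2).
\end{equation}
It commutes with all AdS invariant differential operators.

Two fields of type $(m,n)$ are paired by
\begin{equation}\label{pair}
\langle\phi,\psi\rangle=\binom{m+n}{m}\int d^4x\sqrt{-g}\;
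\phi(\partial,\bar\partial)\,\psi(y,\bar y).
\end{equation}
For commuting fields $\langle\phi,\psi\rangle=(-1)^{m+n}\langle\psi,\phi\rangle$.
Total derivatives are dropped. Transposition is defined by
$\langle X\phi,\psi\rangle=\langle\phi,X^T\psi\rangle$. Apart from the binomial
factor, which is one for chiral fields, it reverses products and sends
$y\to\partial$, $\partial\to-y$, $\nabla\to-\nabla$, and similarly for
$\bar y$ and $\bar\partial$.

A Killing spinor is a pair $(\zeta,\bar\zeta)$, denoted briefly by $\zeta$,
with
\begin{equation}\label{Kill}
\nabla(a,\bar b)\zeta=(\bar b\bar\zeta)\,a,\qquad
\nabla(a,\bar b)\bar\zeta=(a\zeta)\,\bar b .
\end{equation}
It is real if its two parts are complex conjugate. The form
$\omega(\zeta,\zeta')=(\zeta\zeta')+(\bar\zeta\bar\zeta')$ is constant. The AdS
algebra acts on fields by the Lie derivatives
\begin{equation}\label{Lie}
\Lie(\zeta,\zeta')=\nabla(\zeta,\bar\zeta')+\nabla(\zeta',\bar\zeta)
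-M(\zeta,\zeta')-\bar M(\bar\zeta,\bar\zeta').
\end{equation}
On a Killing spinor $\chi$ this gives
$\Lie(\zeta,\zeta')\chi=\omega(\zeta,\chi)\zeta'+\omega(\zeta',\chi)\zeta$.

\end{document}
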